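\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\BB}{\mathbf B_{\mathfrak n_+}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Dual canonical bases of type $B$ are not totally positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simply laced types, every element of the dual canonical basis is a positive
function on the totally positive part of the maximal unipotent subgroup. We
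prove that this fails in type $B_n$ for large $n$. Hence, already at $q=1$,
totally positive elements can act with negative entries in the canonical basis,
and a dual canonical basis element can have a negative Laurent coefficient in
every cluster. The positivity conjecture of Berenstein and Greenstein for
double canonical bases fails as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

We show that canonical bases and total positivity, which agree for simply
laced groups, do not agree for all semisimple groups.

Let $G$ be a simply connected complex simple group with Lie algebra $\fg$, and
let $N$ be the subgroup generated by the $x_i(t)=\exp(te_i)$, $i\in I$. Its
\emph{totally positive part} \cite{L2} is
\[
N_{>0}=\{x_{i_1}(t_1)\cdots x_{i_l}(t_l)\,:\,t_1,\dots,t_l>0\},
\]
where $(i_1,\dots,i_l)$ is any reduced word for the longest element $w_\circ$
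of the Weyl group. Let $\BB$ be the dual canonical basis of $U_q^+$ \cite{L1},
normalized as in \cite{BG}. At $q=1$ it becomes the basis of $\CC[N]$ dual to
Lusztig's canonical basis, so each $b\in\BB$ has a value $b(u)$ at $u\in N$.
For $\fg=\mathfrak{sl}_3$, for example, the elements of $\BB$ are monomials in
four minors, whose values at $x_1(t_1)x_2(t_2)x_1(t_3)$ are $t_1+t_3$, $t_2$,
$t_1t_2$ and $t_2t_3$.

For every simply laced $\fg$, Lusztig's positivity theorem gives
\begin{equation}\label{eq:pos}
b(u)>0\qquad\text{for all } b\in\BB,\ u\in N_{>0}.
\end{equation}
Such inequalities underlie his theory of total positivity \cite{L2}, where the
other types are handled by descent. They were also one of the motivations for
cluster algebras \cite{FZ1}. By a theorem of Qin \cite{Q1}, $\BB$ contains all
cluster monomials in every type, and these do satisfy \eqref{eq:pos}. To our
knowledge it was not known whether \eqref{eq:pos} holds for all semisimple
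$\fg$.

\begin{maintheorem}\label{thm:main}
Let $\fg=\mathfrak{so}_{2n+1}$ with $n$ sufficiently large. Then there exist
$b\in\BB$ and $u\in N_{>0}$ such that $b(u)<0$.
\end{maintheorem}

We prove this theorem in Section~\ref{sec:proofs}.

\begin{corollary}\label{cor:main}
Let $\fg$ and $b$ be as in Main Theorem~\ref{thm:main}, and let $q=1$.
\begin{enumerate}[{\rm(a)}]
\item For every sufficiently dominant $\lambda$, some totally positive element
of $G$ has a negative matrix entry in the canonical basis of the simple module
of lowest weight $-\lambda$.
\item For every reduced word $(i_1,\dots,i_l)$ for $w_\circ$, the canonical
basis element dual to $b$ has a negative coefficient in some monomial
$e_{i_1}^{a_1}\cdots e_{i_l}^{a_l}$.
\item The Laurent expansion of $b$ in every cluster of $\CC[N]$ has a negative
coefficient.
\item The function $b$ is not a nonnegative combination of classes of modules
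over the quiver Hecke algebras of type $B_n$, over any field.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:earlier}
Two other positivity properties are known to fail outside the simply laced
types. Negative structure constants were found by Yamane in type $G_2$ and by
Tsuchioka in types $C_3$ and $B_4$; see \cite{Ts}. Very recently, negative
coefficients were found in the transition matrix between the standard and
canonical bases of the quantum virtual Grothendieck ring of every non simply
laced type \cite{KLneg}. Neither result decides \eqref{eq:pos}. Positivity of
the structure constants implies \eqref{eq:pos}, but a basis of positive
functions can have negative structure constants and negative transition
coefficients.
\end{remark}

Berenstein and Greenstein \cite{BG} extended $\mathbf B_{\mathfrak n_\pm}$ to
the \emph{double canonical basis} of the Drinfeld double $U_q(\tilde\fg)$.
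Their conjectures on its symmetries in finite type were proved in
\cite{CLPRW}. They also conjectured \cite[Conjecture~1.21]{BG} that, for every
semisimple $\fg$, the products $b_-b_+$ with
$b_\pm\in\mathbf B_{\mathfrak n_\pm}$ expand in this basis with coefficients
in $\ZZ_{\ge0}[q,q^{-1}]$.

\begin{theorem}\label{thm:BG}
Suppose that all products $F_ib$, $i\in I$, $b\in\BB$, expand in the double
canonical basis with coefficients in $\ZZ_{\ge0}[q,q^{-1}]$. Then every
$b\in\BB$ is nonnegative on $N_{>0}$. In particular,
\cite[Conjecture~1.21]{BG} is false.
\end{theorem}

The proof of Main Theorem~\ref{thm:main} has three steps. It rests on Qin's
triangularity theorem, which lets us compute parts of $\BB$ from full
subquivers of seeds (Section~\ref{sec:tri}). First, we find a large class of
quivers inside the seeds of type $B$ (Section~\ref{sec:embed}). Next, for one
of them, with eight vertices, we show that a certain coefficient of a basis
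element equals $-1$ (Section~\ref{sec:coef}). A negative coefficient does not by
itself give a negative value. So in the last step we add a vertex which
isolates that coefficient, and we join many copies of the result at one more
vertex. Their negative contributions add up and eventually dominate
(Section~\ref{sec:proofs}).

\begin{remark}
We make no attempt to minimize $n$. Our argument does not decide
\eqref{eq:pos} in types $C_n$, $F_4$ and $G_2$.
\end{remark}

\section{Triangular bases of quivers}\label{sec:tri}

We write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, $[n]=[n]_q$,
$[n]_+=[\max(n,0)]$ and $\mm=q^{1/2}\ZZ[q^{1/2}]$.

\subsection{Quivers}
Our quivers are finite and have no loops or $2$-cycles. Each vertex $k$ is
either \emph{short} ($d_k=1$) or \emph{long} ($d_k=2$). We use the same letter
for a quiver and its set of vertices. Let $a_{tk}$ be the number of arrows
$t\to k$ minus the number of arrows $k\to t$. On $\ZZ^Q$, with basis
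$\epsilon_k$, define a form and a linear map by
\[
\la g,v\ra=\sum_kd_kg_kv_k,\qquad
\beta(\epsilon_k)=\sum_t\frac{\max(d_t,d_k)}{d_t}\,a_{tk}\,\epsilon_t .
\]
The form $\la\beta(v),w\ra$ is skew-symmetric, and $\beta$ is the exchange
matrix of $Q$.

Mutation at $k$ takes the following form. For each path $t\to k\to t'$ add two
arrows $t\to t'$ if $d_t=d_{t'}\ne d_k$, and one such arrow otherwise. Then
reverse the arrows at $k$ and cancel $2$-cycles. We say that $Q'$
\emph{occurs} in $Q$ if it is obtained from $Q$ by mutations and deletions of
vertices. Equivalently, $Q'$ is a full subquiver of a quiver mutation
equivalent to $Q$.

\subsection{Freezing}
Let $\fg$ be of type $B_n$. The localization of $U_q^+$ at its frozen variables
is a quantum cluster algebra \cite{GY}. A seed, with index set $K$, has a
quantum torus with basis $x^g$, $g\in\ZZ^K$, and an injective extended exchange
matrix $\tilde\beta$. They satisfy
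\begin{equation}\label{eq:torus}
x^gx^h=q^{\Lambda(g,h)/2}x^{g+h},\qquad \Lambda(g,\tilde\beta(v))=2\la g,v\ra .
\end{equation}
We put $y_k=x^{\tilde\beta(\epsilon_k)}$. The bar involution fixes the $x^g$
and inverts $q^{1/2}$. We use the following theorem; some conventions differ
from ours by inverting $q$ or reversing all arrows.

\begin{theorem}[Qin \cite{Q1}]\label{thm:Qin}
Consider the products of elements of $\BB$ with Laurent monomials in the frozen
variables, rescaled by powers of $q^{1/2}$ to be bar-invariant. This basis
contains all quantum cluster monomials. For every seed it can be indexed as
$\{L_g\}_{g\in\ZZ^K}$ so that
\[
L_g\in x^g+\sum_{v>0}\ZZ[q^{\pm1/2}]\,x^{g+\tilde\beta(v)},\qquad
q^{-\Lambda(\epsilon_k,g)/2}x_kL_g\in
L_{g+\epsilon_k}+\sum_{v>0}\mm\,L_{g+\epsilon_k+\tilde\beta(v)}
\]
for all $k\in K$. Here $v$ runs over the nonzero nonnegative integer vectors
supported on mutable vertices.
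\end{theorem}

Say that $Q$ \emph{occurs in $\fg$} if it is a full subquiver of the quiver of
mutable vertices of some seed. Fix such a $Q$. A \emph{series of degree}
$g\in\ZZ^Q$ is a formal power series $P=\sum_{v\ge0}P(v)y^v$ in commuting
variables $y_k$, $k\in Q$, with coefficients in $\ZZ[q^{\pm1/2}]$, together
with the label $g$. It stands for $\sum_vP(v)x^{g+\tilde\beta(v)}$. By
\eqref{eq:torus}, the normalized product of series $P,P'$ of degrees $g,h$ is
the series of degree $g+h$ given by
\begin{equation}\label{eq:star}
P*P'=\sum_{v,w}q^{\la g,w\ra-\la h,v\ra+\la\beta(v),w\ra}P(v)P'(w)\,y^{v+w}.
\end{equation}
This product is associative. We write $x^g$ for the series $1$ of degree $g$.
If $P$ has degree $g+\beta(v)$, we give $y^vP$ the degree $g$. The cluster
monomials reached by mutations in $Q$ are series which depend only on $Q$ and
have coefficients in $\ZZ[q^{\pm1}]$ (see \cite{Tr}).

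The next lemma is an instance of Qin's freezing operation \cite{Q2}.

\begin{lemma}\label{lem:freeze}
Discard from $L_g$ all terms which involve some $y_k$ with $k\notin Q$. The
resulting polynomial $F_g$ depends only on the restriction of $g$ to $Q$. If
some $F_g$ takes a negative value at $q=1$ and positive $y_k$, then $b(u)<0$
for some $b\in\BB$, $u\in N_{>0}$.
\end{lemma}

\begin{proof}
The expansion in Theorem~\ref{thm:Qin} survives the truncation. For $k\notin Q$
the normalized product of $x_k$ with the truncation of $L_g$ is bar-invariant.
Its coefficients in $\mm$ must therefore vanish, and $F_{g+\epsilon_k}=F_g$.

At $q=1$, each extended cluster defines a bijection $N_{>0}\to\RR_{>0}^K$. For
the initial seed this is proved in \cite{BZ} (see also \cite{BFZ}), and
mutations preserve the property. As $\tilde\beta$ is injective, the $y_k$ take
arbitrary positive values on $N_{>0}$. Giving sufficiently small values to
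those with $k\notin Q$, we find $u$ with $L_g(u)<0$. The frozen variables are
positive at $u$.
\end{proof}

Thus $Q$ carries bar-invariant polynomials $F_g$, $g\in\ZZ^Q$, of degree $g$
and with constant term $1$. They include the cluster monomials, so $F_g=1$ for
$g\ge0$. Setting the other variables to zero gives the polynomials of any full
subquiver.

Every series of degree $g$ is uniquely a possibly infinite sum
$\sum_vp(v)y^vF_{g+\beta(v)}$. We write $P\equiv P'$ if all the coefficients
$p(v)$ of $P-P'$ lie in $\mm$. \emph{Congruent bar-invariant series are equal.}
Theorem~\ref{thm:Qin} says that $x_k*F_g\equiv F_{g+\epsilon_k}$. Since
$x_k*(y^vP)=q^{d_kv_k}y^v(x_k*P)$, it follows that
\begin{equation}\label{eq:left}
x^a*F_g\equiv F_{g+a},\qquad a\ge0 .
\end{equation}

\subsection{Injective cluster variables}
Call $Q$ \emph{layered} if it is obtained by successively adjoining sources and
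sinks to a disjoint union, possibly empty, of oriented $4$-cycles of long
vertices. Full subquivers of layered quivers are layered. In the next two
lemmas $Q$ is layered and occurs in $\fg$.

\begin{lemma}\label{lem:inj}
The $I_k:=F_{-\epsilon_k}$, $k\in Q$, form a cluster. Write $I^m=F_{-m}$,
$m\ge0$, for its cluster monomials. If $k$ is a sink, then $I_k=1+y_k$. If $k$
is a source, then no $I_t$ with $t\ne k$ involves $y_k$. For $m$ supported on
sources we have the identity of polynomials
\begin{equation}\label{eq:source}
I^m=\sum_{0\le a\le m}\ \prod_k\genfrac[]{0pt}0{m_k}{a_k}_{q^{d_k}}\ y^aI^{-\beta(a)} .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. The existence of a cluster with
degrees $-\epsilon_k$ is the existence of a reddening sequence. This property
is invariant under mutation \cite{Mu}, so it holds for the oriented $4$-cycle,
which is mutation equivalent to a Dynkin quiver of type $D_4$.

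Let $k$ be a source. Perform in $Q$ the mutations which produce the required
cluster of $Q\setminus k$. Each $y_t$ contains $x_k$ with a nonnegative
exponent. By the separation formula \cite{FZ4}, the new variables therefore
have degrees $-\epsilon_t$ in $Q$ as well, and they do not involve $y_k$. The
$g$-vectors of the new seed are $\epsilon_k$ and the $-\epsilon_t$, so these
are also its $c$-vectors \cite{NZ}. Hence mutation at $k$ produces the variable
$1+y_kI^{-\beta(\epsilon_k)}$ of degree $-\epsilon_k$. Multiplying such
variables by \eqref{eq:star} gives \eqref{eq:source}.

Let $k$ be a sink. Mutation at $k$ produces $1+y_k$, of degree $-\epsilon_k$.
It makes $k$ a source and does not change $Q\setminus k$. As above, the
mutations for $Q\setminus k$ now produce variables of the form $x_t^{-1}$ times
a polynomial with constant term $1$ in the new $y$-variables indexed by
$Q\setminus k$. These have degrees $-\epsilon_t$ in the original seed too.
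\end{proof}

Write $g=g_+-g_-$, where $g_\pm\ge0$ have disjoint supports, and put
$S_g=x^{g_+}*I^{g_-}$. These are the standard monomials used by Qin.

\begin{lemma}\label{lem:right}
\begin{enumerate}[{\rm(a)}]
\item $S_g\equiv F_g$, and $F_g*I^m\equiv F_{g-m}$ for all $m\ge0$.
\item The $F_g$ depend only on $Q$ and have coefficients in $\ZZ[q^{\pm1}]$.
For a disjoint union of quivers they are the products of the polynomials of the
components.
\item If $k$ is a source and $g_k\ge0$, then $F_g$ does not involve $y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:left}, $x^a*I^m\equiv F_{a-m}$ for all $a,m\ge0$. In particular
$S_g\equiv F_g$, and inverting gives
\begin{equation}\label{eq:FS}
F_g=S_g+\sum_{v>0}p'(v)\,y^vS_{g+\beta(v)},\qquad p'(v)\in\mm .
\end{equation}
We have $(y^vP)*I^m=q^{\la m,v\ra}y^v(P*I^m)$ and $S_h*I^m\equiv F_{h-m}$, so
(a) follows. Bar-invariance and \eqref{eq:FS} determine $F_g$ by Lusztig's
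algorithm, which gives (b).

In (c), none of the $S_{g+\beta(v)}$ with $v_k=0$ involves $y_k$, because
$(g+\beta(v))_k\ge0$. So $F_g|_{y_k=0}$ is again of the form \eqref{eq:FS}. It
is bar-invariant and hence equals $F_g$.
\end{proof}

\section{Quivers occurring in type $B$}\label{sec:embed}

\begin{theorem}\label{thm:embed}
Let $Q$ be a quiver such that
\begin{enumerate}[{\rm(i)}]
\item the long vertices span a disjoint union of oriented $4$-cycles;
\item the short vertices span an acyclic quiver in which all multiplicities of
arrows are even;
\item no arrow goes from a long vertex to a short one.
\end{enumerate}
Then $Q$ occurs in type $B_n$ for all sufficiently large $n$.
\end{theorem}

The idea of drawing a quiver in the plane and resolving the crossings by
mutations is taken from Fomin, Igusa and Lee \cite{FIL}. We carry it out inside
a square grid.

\subsection{The grid and contractions}
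Let $\square_n$ be the square grid with $n$ rows and $n-1$ columns in which
every unit square is an oriented cycle. The vertices of the bottom row are
short and all others are long. At each vertex, either the horizontal arrows
come in and the vertical ones go out, or the other way round. The following is
well known (cf.\ \cite{Ke}).

\begin{lemma}\label{lem:grid}
The quiver $\square_n$ occurs in type $B_n$.
\end{lemma}

\begin{proof}
Give the Dynkin diagram an alternating orientation, and let $A$ be an oriented
path with $n-1$ vertices. Form a quiver on the pairs $(i,r)$, $i\in I$,
$r\in A$, with arrows
\[
(i,r)\to(j,r),\qquad (k,r)\to(k,r'),\qquad (j,r')\to(i,r)
\]
for $i\to j$, $k\in I$ and $r\to r'$. For linearly oriented $A$, this is the
mutable part of the initial seed for the word $\mathbf c^n$, where $\mathbf c$
is a bipartite Coxeter word.

Let $r$ be a source of $A$. Mutate at all $(j,r)$ with $j$ a sink of the Dynkin
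diagram. This removes the diagonals next to column $r$ and leaves oriented
squares there. Mutating next at the other vertices of that column gives the
quiver attached to $A$ with the arrows at $r$ reversed. We can therefore make
$A$ alternating. Then we perform only the first half of this step at each
source of $A$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $A$ be an acyclic full subquiver of $Q$ such that no arrow enters $A$ from
outside. Let $t\to k$ be an arrow of $A$ which is the only directed path from
$t$ to $k$, with $k$ long. Delete $k$ and transfer its other arrows to $t$,
doubling those which now join two short vertices. The resulting quiver occurs
in $Q$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices other than $t,k$ from which a directed path
leads to $t$ or $k$. Then $U\subset A$, and no arrow enters $U$ from outside.
Mutate once at each vertex of $U$, always at a source. The effect is to reverse
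the arrows leaving $U$. Now $t\to k$ is the only arrow entering $k$. Mutate at
$k$ and delete $k$. Finally mutate at the vertices of $U$ in the opposite
order. Each of them is a sink when its turn comes, so the arrows between $U$
and its complement are reversed again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}
Define a quiver $Q^\flat$ as follows. Keep the vertices of $Q$ and the arrows
of its $4$-cycles. For each long $i$ add a long vertex $p_i$ and an arrow
$p_i\to i$. For each short $t$ add a long vertex $r_t$ and an arrow $t\to r_t$.
Replace each arrow $t\to i$ of $Q$ by an arrow $r_t\to p_i$, and each pair of
parallel arrows $t\to t'$ by one arrow $r_t\to r_{t'}$. Then $Q$ occurs in
$Q^\flat$: mutate at each $p_i$ and delete it, and then contract the arrows
$t\to r_t$ by Lemma~\ref{lem:contract}.

A \emph{blow-up} of $Q^\flat$ is obtained by replacing each $p_i$ and each
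$r_t$ by an arbitrarily oriented tree of long vertices. Each arrow of $Q^\flat$
is kept, with its direction, and is attached to some vertices of the
corresponding trees. The complement of the $4$-cycles is still acyclic, no
arrow enters it, and no directed path leaves a tree and returns to it. By
Lemma~\ref{lem:contract}, $Q^\flat$ occurs in each of its blow-ups.

It remains to find a blow-up which occurs in $\square_n$. Choose the trees so
that all their vertices have valence at most $3$ in the blow-up. We draw the
underlying graph in a large grid, as a full subgraph except at crossings.

\begin{enumerate}[1.]
\item Draw the $4$-cycles as unit squares, far from each other and from the
bottom row. At each corner $i$, the outward edge collinear with the incoming
side also points to $i$; use it as the arrow $p_i\to i$. The outer ends of
these four edges are pairwise nonadjacent.
\item Place the short vertices far apart in the bottom row, at points where the
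vertical arrow points up. Use that arrow as $t\to r_t$.
\item Draw trivalent vertices as T-junctions and all other edges as long
lattice paths without chords. Keep the paths away from each other and from the
bottom row, except at their ends and at transversal crossings.
\item Near each crossing insert a block of two adjacent unit squares,
\[
\begin{matrix}
a&\rightarrow&k&\leftarrow&a'\\
\uparrow&&\downarrow&&\uparrow\\
c&\leftarrow&k'&\rightarrow&c'
\end{matrix}
\]
and attach the four loose ends vertically at its corners. One path then ends at
$a$ and $c'$, and the other at $a'$ and $c$.
\end{enumerate}

Such a drawing exists for all large $n$: take any rectilinear drawing and
enlarge its scale. Delete all unused vertices of the grid. In each block,
mutate at $k$ and delete it, and then do the same at $k'$. This creates arrows
from both $a$ and $a'$ to both $c$ and $c'$. Two of them cancel $c\to a$ and
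$c'\to a'$, leaving exactly $a\to c'$ and $a'\to c$. So the crossings are
resolved, and we obtain a subdivision of the chosen graph.

Arrows alternate along a straight line of the grid. Each long path which
represents an arrow of $Q^\flat$ therefore contains an arrow of the required
direction. Choose one, and assign the two remaining parts of the path to the
trees at its ends. This exhibits our quiver as a blow-up of $Q^\flat$. \qed

\section{A negative coefficient}\label{sec:coef}

Let $Q_1$ have long vertices $i\in Z:=\ZZ/4\ZZ$, short vertices $i'$, and
arrows $i\to i+1$ and $i'\to i$. It is layered, and it occurs in type $B$ by
Theorem~\ref{thm:embed}. We have
\[
\beta(\epsilon_i)=\epsilon_{i-1}-\epsilon_{i+1}+2\epsilon_{i'},\qquad
\beta(\epsilon_{i'})=-\epsilon_i .
\]
For $U\subset Z$ put $\epsilon_U=\sum_{i\in U}\epsilon_i$ and
$w_U=\sum_{i\in U}(\epsilon_i+\epsilon_{i'})$.

\begin{theorem}\label{thm:coef}
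Let $g=\sum_{i\in Z}(\epsilon_i-2\epsilon_{i'})$. Then $F_g(w_Z)=-1$.
\end{theorem}

We need the following lemma. An \emph{arc} is a nonempty proper subset of $Z$
consisting of consecutive elements.

\begin{lemma}\label{lem:cycle}
Let $\kappa_D$ be the coefficient of $y^{\epsilon_D}$ in $I^{\epsilon_D}$. Then
$\kappa_D=[2]_{q^2}^{|D|-1}$ if $D$ is an arc, $\kappa_D=1$ if $D=\{i,i+2\}$,
and $\kappa_Z=3q^{-4}+5+3q^4$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:source} to the subquiver $i\to i+1\to i+2$. It gives the
cluster variable
\[
1+y_i+y_iy_{i+1}+y_iy_{i+1}y_{i+2}.
\]
Each of these monomials contains $x_{i-1}$ and the $x_{j'}$ with nonnegative
exponents. So the variable has degree $-\epsilon_i$ in $Q_1$, and it equals
$I_i$.

A contribution to $\kappa_D$ is therefore a partition of $D$ into arcs, the arc
starting at $j$ being taken from $I_j$. Order the factors $I_j$ linearly. By
\eqref{eq:star}, the weight of a partition is a product over $j\in D$. If $j$
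does not start an arc, it contributes $q^2$ when the arc containing it comes
from an earlier factor than $I_j$, and $q^{-2}$ otherwise. If $j$ starts an arc
and $j-1\in D$, it contributes $q^{-2}$ when the arc ending at $j-1$ comes from
an earlier factor, and $q^2$ otherwise. The remaining $j$ contribute $1$.

This gives the first two formulas, if we order an arc $D$ from its start. For
$D=Z$ use the order $1,2,3,4$. There are at least two starting points. Summing
according to the smallest one, $j$, we get
\[
\kappa_Z=\sum_{j=1}^3q^{4-2j}\bigl([2]_{q^2}^{4-j}-q^{8-2j}\bigr)
=3q^{-4}+5+3q^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Put $g_U=g+\beta(w_U)$. For $i\notin U$ the coordinate of $g_U$ at $i'$ is
$-2$, and its coordinate at $i$ is
$1+(\epsilon_U)_{i+1}-(\epsilon_U)_{i-1}\ge0$. Write
$S_{g_U}=\sum_vp_U(v)y^vF_{g_U+\beta(v)}$, so that $p_U(0)=1$ and
$p_U(v)\in q\ZZ[q]$ for $v\ne0$. For $U\subset V$ and $D=V\setminus U$ set
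\[
\varphi(U,V)=S_{g_U}(w_D),\qquad p(U,V)=p_U(w_D),\qquad f(U,V)=F_{g_U}(w_D).
\]
Restricting to the support of $w_D$ and using \eqref{eq:source}, we obtain
\begin{equation}\label{eq:phi}
\varphi(U,V)=q^{2\sum_{i\in D}(g_U)_i}\,[2]^{|D|}\,\kappa_D .
\end{equation}
We claim that
\begin{equation}\label{eq:rec}
\varphi(U,V)=\sum_{U\subset W\subset V}p(U,W)f(W,V).
\end{equation}
Indeed, the left side is $\sum_{0\le v\le w_D}p_U(v)F_{g_U+\beta(v)}(w_D-v)$.
If $v_i=1$ and $v_{i'}=0$, then $g_U+\beta(v)$ has coordinate $0$ at the source
$i'$, and the second factor vanishes by Lemma~\ref{lem:right}(c). If $v_i=0$
and $v_{i'}=1$, then $i'$ is an isolated vertex of the support of $v$. The
coefficients $p_U$ are multiplicative over components, and $S_h=F_h$ for a
quiver with one vertex, so the first factor vanishes. Only the terms in
\eqref{eq:rec} remain.

For $U=\emptyset$ and $V=\{i\}$ we get
$q+q^3=f(\emptyset,\{i\})+p(\emptyset,\{i\})$. As $f$ is bar-invariant,
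\[
p(\emptyset,\{i\})=q+q^3 .
\]
Now take $V=Z$ and solve \eqref{eq:rec} by descending induction on $U$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
U&\varphi(U,Z)&f(U,Z)\\ \hline
|U|=3&q^2[2]\in q\ZZ[q]&0\\
\{i,i+2\}&q^4[2]^2\in q\ZZ[q]&0\\
\{i,i+1\}&q^4[2]^2[2]_{q^2}\in1+q\ZZ[q]&1\\
\{i\}&q^6[2]^3[2]_{q^2}^2\in q^{-1}+q\ZZ[q]&[2]
\end{array}
\]
In each of these rows, all terms of \eqref{eq:rec} with $W\ne U$ lie in
$q\ZZ[q]$. So $f(U,Z)$ is the bar-invariant Laurent polynomial congruent to
$\varphi(U,Z)$ modulo $q\ZZ[q]$.

Finally,
$\varphi(\emptyset,Z)=q^8[2]^4(3q^{-4}+5+3q^4)\in3+q\ZZ[q]$. Each of the four
sets $W=\{i\}$ contributes $(q+q^3)[2]\in1+q\ZZ[q]$ to \eqref{eq:rec}, and
larger $W$ contribute elements of $q\ZZ[q]$. Hence $f(\emptyset,Z)=3-4=-1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:BG}}\label{sec:proofs}

Keep $g$ as in Theorem~\ref{thm:coef}, and put $w=w_Z$ and
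\[
F=F_g=\sum_{v,j}r_{v,j}\,q^jy^v .
\]
Thus $r_{w,0}=-1$ and $r_{w,j}=0$ for $j\ne0$.

We will use the following observation. Fix a vertex $k$ of a quiver $Q$, and
call the coefficient of $y_k^a$ in a series its \emph{part of level $a$}.

\begin{lemma}\label{lem:level}
Let $P\equiv F_h$, and suppose that the part of level $0$ of $P$ is
bar-invariant. Then $P$ and $F_h$ have the same part of level $0$. Their parts
of level $1$ are congruent as series for $Q\setminus k$, of degree
$h+\beta(\epsilon_k)$.
\end{lemma}

\begin{proof}
Write $P-F_h=\sum_vp(v)y^vF_{h+\beta(v)}$ with $p(v)\in\mm$. Setting $y_k=0$
shows that $p(v)=0$ whenever $v_k=0$. Now take the coefficient of $y_k$.
\end{proof}

\subsection{Isolating the coefficient}
Form $Q_2$ by adding to $Q_1$ a short sink $s$, with $\lambda_t$ arrows
$t\to s$ for long $t$ and $2\lambda_t$ arrows for short $t$. For
$v\in\ZZ^{Q_1}$ we have $\beta(v)_s=-\ell(v)$, where
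$\ell(v)=2\sum_t\lambda_tv_t$. Moreover $\beta(\epsilon_s)_t\ge\lambda_t$.
Since $F$ is a polynomial, we can choose positive integers $\lambda_t$ so that,
whenever $r_{v,j}\ne0$,
\begin{gather}
g+\beta(\epsilon_s+v)\ge0\ \text{ on } Q_1,\label{eq:large}\\
|\ell(v)-\ell(w)-j|\ge4\ \text{ if } v\ne w .\label{eq:generic}
\end{gather}
By \eqref{eq:large}, each monomial $y^v$ of $F$ is one of the basis elements
$y^vF_{g+\beta(\epsilon_s+v)}$ for $Q_1$.

\begin{lemma}\label{lem:sink}
For all $a\in\ZZ$ we have
\[
F_{g+a\epsilon_s}=F+y_s\sum_{v,j}r_{v,j}\,[\ell(v)-j-a]_+\,y^v+O(y_s^2).
\]
\end{lemma}

\begin{proof}
Let $M_a$ be the coefficient of $y_s$ in $F_{g+a\epsilon_s}$. It suffices to
work modulo a fixed power of the ideal generated by the $y_t$. By
\eqref{eq:left} and Lemma~\ref{lem:level}, $M_a\equiv q^aM_0$ for $a\ge0$. This
is congruent to $0$ for large $a$. So $M_a=0$ for large $a$, as claimed.

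Assume the formula for $a$, and abbreviate $k=\ell(v)-j-a$. By \eqref{eq:star},
the coefficient of $y_s$ in $F_{g+a\epsilon_s}*I_s$ is
\[
\sum_{v,j}r_{v,j}\bigl(q[k]_++q^{-k}\bigr)y^v .
\]
The expression in parentheses equals $[k+1]$ for $k\ge0$ and lies in $q\ZZ[q]$
for $k<0$. So the sum is congruent to the bar-invariant series
$\sum r_{v,j}[k+1]_+y^v$. By Lemmas~\ref{lem:right}(a) and~\ref{lem:level},
this series is $M_{a-1}$.
\end{proof}

Put $h=g+(\ell(w)+2)\epsilon_s$ and $G_i=F_{h-2i\epsilon_s}$ for $i=0,1,2$. By
Lemma~\ref{lem:right},
\begin{equation}\label{eq:H}
G_0*I_s^2=G_1+qH+q^2R,\qquad G_0*I_s^4\equiv G_2,
\end{equation}
where $H$ and $R$ are combinations of the basis elements
$y^vF_{h-2\epsilon_s+\beta(v)}$ with coefficients in $\ZZ$ and $\ZZ[q]$,
respectively.

\begin{proposition}\label{prop:sign}
We have $H=-y^wy_s+O(y_s^2)$. At $q=1$ we also have
\[
G_0G_2-G_1^2=-2Fy^wy_s+O(y_s^2).
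\]
\end{proposition}

\begin{proof}
Let $k=\ell(v)-\ell(w)-j-2$. Then $k=-2$ for the term $v=w$ of $F$. For all
other terms, $k\ge2$ or $k\le-6$ by \eqref{eq:generic}.

The series $G_0*I_s^2$ and $G_1$ agree at $y_s=0$. By Lemma~\ref{lem:sink}, the
coefficient of $y_s$ in their difference is
\[
\sum_{v,j}r_{v,j}\bigl(q^2[k]_++q^{-k}[2]-[k+2]_+\bigr)y^v .
\]
The expression in parentheses vanishes for $k\ge0$, lies in $q^2\ZZ[q]$ for
$k\le-3$, and equals $q+q^3$ for $k=-2$. This gives the formula for $H$.

At $q=1$, the number $[k]_+-2[k+2]_++[k+4]_+$ is $0$ for $k\ge0$ and for
$k\le-4$, and it is $2$ for $k=-2$. This gives the second formula.
\end{proof}

\subsection{Joining many copies}
Form $Q_3$ from $m$ disjoint copies of $Q_2$ by adding a short source $o$, with
two arrows from $o$ to each copy of $s$. This quiver is layered. After mutation
at the $m$ sinks $s$ it satisfies the hypotheses of Theorem~\ref{thm:embed}.
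Hence $Q_3$, and with it $Q_2$, occurs in type $B_n$ for all large $n$. A
superscript $(c)$ refers to the $c$-th copy.

\begin{proposition}\label{prop:copies}
For $\mathbf h=\sum_ch^{(c)}-2\epsilon_o$ we have
\[
F_{\mathbf h}=\prod_cG_0^{(c)}
+y_o\Bigl([2]\prod_cG_1^{(c)}+\sum_cH^{(c)}\prod_{c'\ne c}G_1^{(c')}\Bigr)
+y_o^2\prod_cG_2^{(c)} .
\]
In particular, $H$ is a polynomial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:right}, $F_{\mathbf h+2\epsilon_o}=\prod_cG_0^{(c)}$, and
$P:=F_{\mathbf h+2\epsilon_o}*I_o^2$ is congruent to $F_{\mathbf h}$. By
\eqref{eq:source} and \eqref{eq:star},
\[
P=\prod_cG_0^{(c)}+[2]\,y_o\prod_c(G_0*I_s^2)^{(c)}
+y_o^2\prod_c(G_0*I_s^4)^{(c)} .
\]
Write $P-F_{\mathbf h}=\sum_vp(v)y^vF_{\mathbf h+\beta(v)}$ with $p(v)\in\mm$.
If all the $y_s^{(c)}$ are set to zero, $P$ becomes
$(1+[2]y_o+y_o^2)\prod_cF^{(c)}$, which is bar-invariant. So $p(v)\ne0$ forces
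$\sum_cv_s^{(c)}\ge1$. In that case
\[
(\mathbf h+\beta(v))_o=-2+2\sum_cv_s^{(c)}\ge0,
\]
and $F_{\mathbf h+\beta(v)}$ does not involve $y_o$, by
Lemma~\ref{lem:right}(c).

It follows that, for \emph{every} $a$, the coefficients of $y_o^a$ in $P$ and
in $F_{\mathbf h}$ are congruent as series for $Q_3\setminus o$. The basis for
$Q_3\setminus o$ consists of the products of basis elements for the copies.
Since $[2]=q^{-1}+q$, \eqref{eq:H} gives
\[
[2]\prod_c(G_0*I_s^2)^{(c)}\equiv
[2]\prod_cG_1^{(c)}+\sum_cH^{(c)}\prod_{c'\ne c}G_1^{(c')},\qquad
\prod_c(G_0*I_s^4)^{(c)}\equiv\prod_cG_2^{(c)} .
\]
The right sides are bar-invariant, and the formula follows. For the last
assertion take $m=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Let $q=1$. Give the variables of $Q_1$ positive values so small that $F>0$. By
Proposition~\ref{prop:sign}, for sufficiently small $y_s>0$ the numbers
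$G_0,G_1,G_2$ are positive and
\[
\nu:=H/G_1<0,\qquad \rho:=G_0G_2/G_1^2<1 .
\]
These choices do not depend on $m$. Take $m>4/|\nu|$, use the same values in
every copy of $Q_2$, and put $y_o=(G_0/G_1)^m$. By
Proposition~\ref{prop:copies},
\[
F_{\mathbf h}=G_0^m\,(3+m\nu+\rho^m)<0 .
\]
It remains to apply Lemma~\ref{lem:freeze}.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $b^\vee$ be the canonical basis element dual to $b$, and let $\xi$ be the
lowest weight vector of weight $-\lambda$. For sufficiently dominant $\lambda$,
the vector $b^\vee\xi$ belongs to the canonical basis, and its coefficient in
$u\xi$ is $b(u)$. The product of $u$ with a totally positive element of the
opposite Borel subgroup is totally positive in $G$, and it sends $\xi$ to a
positive multiple of $u\xi$. This proves (a).

Expanding the exponentials in $u=x_{i_1}(t_1)\cdots x_{i_l}(t_l)$ gives (b).
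Part (c) holds because cluster variables are positive on $N_{>0}$. Finally, the
pairing of the class of a quiver Hecke module with a monomial in the $e_i$ is
the dimension of a weight space. Such a class is therefore nonnegative on
$N_{>0}$, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
We use the notation of \cite{BG}; in particular, $F_i$ is now a Chevalley
generator. Project the expansion of $F_ib$ to the Heisenberg quotient
$\mathcal H_q^+(\fg)$, in which all $K_{-j}$ vanish. By \cite[Main
Theorems~1.3 and~1.5]{BG} it becomes
\[
F_ib=F_i\circ b+\sum_{b'\in\BB}C_{b'}(q)\,K_{+i}\diamond b' .
\]
Here $F_i\circ b$ and the $K_{+i}\diamond b'$ are fixed by the bar
anti-involution, and $C_{b'}\in q\ZZ[q]$. By assumption,
$C_{b'}\in q\ZZ_{\ge0}[q]$.

In this quotient the quasi-derivation $\partial_i$ of \cite{BG} satisfies
$[F_i,b]=(q_i-q_i^{-1})K_{+i}\diamond\partial_i(b)$, where $q_i=q^{d_i}$.
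Applying the bar anti-involution to the expansion and subtracting, we get
\[
\partial_i(b)=\sum_{b'}\frac{C_{b'}(q)-C_{b'}(q^{-1})}{q_i-q_i^{-1}}\,b' .
\]
At $q=1$ the coefficients become $C_{b'}'(1)/d_i\ge0$, and $\partial_i$ becomes
the derivation of $\CC[N]$ given by translation along $x_i(t)$. Every element
of $\BB$ has value $0$ or $1$ at the identity. By Taylor's formula,
$b(x_{i_1}(t_1)\cdots x_{i_l}(t_l))$ is thus a polynomial in the $t_k$ with
nonnegative coefficients. The last assertion follows from Main
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The proof shows that the conjecture forces the matrices of the $\partial_i$ to
be nonnegative at $q=1$. The formulas reported in \cite{Ts} violate this
condition, so they refute the conjecture in types $G_2$, $C_3$ and $B_4$ as
well.
\end{remark}

\end{document}
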